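\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
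\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Dirichlet problem for stochastic Bellman equations]{Global second-order estimates and strong solutions of the Dirichlet problem for stochastic Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fully nonlinear backward stochastic Bellman equations in a smooth bounded domain with zero boundary values. All coefficients may depend on the control. They are twice differentiable in space and merely predictable in time. Under super-parabolicity, and with no compatibility condition on the noise, we prove an $H^2$-estimate up to the boundary. It follows that the value function of the exit-time problem is the unique strong solution which is Lipschitz and locally semiconcave in space. Semiconcavity may fail at the boundary. We show that it holds up to the boundary when the common noise is tangent.
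\end{abstract}

\maketitle

\section{Introduction}

Dynamic programming for a diffusion with random coefficients leads to a backward stochastic partial differential equation. If the diffusion is stopped on leaving a domain $G\subset\R^n$, the equation reads
\[
-du=\inf_{\alpha\in A}\bigl(a^{ij}D_{ij}u+b^iD_iu+\sigma^{ik}D_iq^k+f\bigr)\md t-q^k\md W^k_t ,
\]
with $u=0$ on $\partial G$ and a prescribed terminal value. The coefficients depend on the control $\alpha$ and are adapted to a Wiener process $W$, called the common noise. The unknown is the adapted pair $(u,q)$. When $a$ and $\sigma$ depend on $\alpha$, the equation is fully nonlinear in both $D^2u$ and $Dq$. Our aim is to solve this Dirichlet problem with second derivatives that are square integrable up to the boundary.

Such equations were introduced by Peng~\cite{Peng1992}, who solved them in Sobolev spaces for uncontrolled diffusion and listed the fully nonlinear case as an open problem~\cite{Peng2010}. Without boundaries, there is a theory of viscosity solutions due to Qiu~\cite{Qiu2018,Qiu2026}, and there are weak solutions for special classes of equations~\cite{Qiu2017,CSS}. Schauder theory covers linear and semilinear equations; see Tang--Wei~\cite{TangWei} and Li--Tang--Ye~\cite{LTY}. Dokuchaev~\cite{Dokuchaev} treats controlled diffusion under a Cordes condition, and Buckdahn--Li--Li~\cite{BLL} study Neumann conditions. For the Dirichlet problem, the closest result is that of Du and Tang~\cite{DuTang}: linear super-parabolic equations have strong solutions with $u\in H^2(G)$ and $q\in H^1_0(G)$. To our knowledge, it has remained open whether this holds for Bellman equations with general controlled diffusion.

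The boundary causes a specific difficulty. Second derivatives of solutions of Bellman equations are usually estimated by first proving semiconcavity and then using the equation~\cite{KrylovControl}. In a domain, the classical proof of semiconcavity starts from a bound for $D^2u$ on $\partial G$~\cite{CKNS,KrylovBook}. In our setting the equation on $\partial G$ ties the second normal derivative of $u$ to the normal derivative of $q$, which admits no pointwise bound. In fact semiconcavity up to the boundary is false, already for a linear equation with constant coefficients.

We get around this with an idea from the recent Schauder theory of Du~\cite{Du2026} for linear forward equations. There the tangential derivatives are estimated first, and the remaining equation is treated as one-dimensional in the normal variable. The theory in~\cite{Du2026} requires the noise to be tangent to the boundary, a condition that goes back to~\cite{Du2020}.

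Carrying out this reduction for the backward nonlinear equation, we obtain a global second-order estimate for the value function (Theorem~\ref{thm:estimate}) and strong solvability (Theorem~\ref{thm:solvability}). Neither result needs a compatibility condition or any continuity of the coefficients in time. Tangency turns out to govern a finer property: it yields semiconcavity up to the boundary, which can fail without it (Theorem~\ref{thm:tangent}).

The proof is organized around a Markovian model problem. Its main step is an anisotropic upper bound for the Hessian (Lemma~\ref{lem:hessian}). The bound is very singular in the normal direction, but in tangential directions it is square integrable. Because the equation is concave, this one-sided bound gives an $L^2$-estimate for all second derivatives with at least one tangential index. What is left is one-dimensional, and in one dimension the energy inequality tolerates measurable coefficients. This controls the second normal derivative.

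Several tools are borrowed. The modified derivative processes are quasiderivatives in the sense of Krylov~\cite{KrylovQuasi}. A Bernstein function on second-order jets is also used in~\cite{CSS}. Energy methods for Bellman equations go back to Brezis and Evans~\cite{BrezisEvans}, and approximation of random data by functions of finitely many values of $W$ is used in~\cite{Qiu2018}. Our uniqueness proof is an averaged form of Jensen's lemma~\cite{Jensen}.

Section~\ref{sec:main} contains the assumptions and statements, and Section~\ref{sec:model} the estimates for the model problem. The three theorems are proved in Sections~\ref{sec:estimate}, \ref{sec:solvability}, and~\ref{sec:tangent}, respectively.

\section{Main results}\label{sec:main}

Fix $T>0$ and a bounded domain $G\subset\R^n$ of class $C^\infty$. Let $W$ be an $m$-dimensional Wiener process with augmented natural filtration $(\cF_t)$, and let $A$ be a separable metric space. Repeated indices are summed, $D$ is the derivative in $x$, and matrices carry the Hilbert--Schmidt norm. We write $\|\cdot\|_\infty$ for the supremum over $\bar G$ and $\|\cdot\|_2$ for the norm of $L^2(\Omega\times(0,T)\times G)$.

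Choose $\rho\in C^\infty(\bar G)$ with $0<\rho\le1$ in $G$, $|D\rho|\le1$, and $\rho=\dist(\cdot,\partial G)$ near $\partial G$. Fix $\beta\in(1/2,1)$ and put
\[
|\xi|_x^2:=(\xi\cdot D\rho(x))^2+\rho(x)^{2\beta}|\xi|^2,\qquad \xi\in\R^n .
\]

\begin{assumption}\label{ass:coeff}
The functions $\sigma$, $\theta$, $b$, $f$ of $(\omega,t,x,\alpha)$ take values in $\R^{n\times m}$, $\R^{n\times n}$, $\R^n$, $\R$. They are predictable in $(\omega,t)$, continuous in $\alpha$, and belong to $C^2(\bar G)$ in $x$, with norms at most $K$.
\end{assumption}

\begin{assumption}\label{ass:par}
The matrix $\theta$ is symmetric, and $\theta\ge\kappa I$ for some $\kappa\in(0,1]$.
\end{assumption}

\begin{assumption}\label{ass:data}
The field $g$ is $\cF_T$-measurable, $\|g\|_{C^2(\bar G)}\le K$, and $g=0$ on $\partial G$.
\end{assumption}

Set $a:=\frac12(\sigma\sigma^\top+\theta^2)$. Then Assumption~\ref{ass:par} is the usual super-parabolicity condition $2a-\sigma\sigma^\top\ge\kappa^2I$. With
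\[
\ell^\alpha[u,q]:=a^{ij}D_{ij}u+b^iD_iu+\sigma^{ik}D_iq^k+f,\qquad H[u,q]:=\inf_{\alpha\in A}\ell^\alpha[u,q],
\]
the problem under study is
\begin{equation}\label{eq:main}
-du=H[u,q]\md t-q^k\md W^k_t\ \text{ in }G,\qquad u=0\ \text{ on }\partial G,\qquad u(T)=g .
\end{equation}

\begin{definition}[Strong solution]
A predictable pair
\[
(u,q)\in L^2\bigl(\Omega\times(0,T);H^2\cap H_0^1(G)\bigr)\times L^2\bigl(\Omega\times(0,T);H_0^1(G;\R^m)\bigr)
\]
is a strong solution of \eqref{eq:main} if, almost surely and for all $t$,
\[
u(t)=g+\int_t^TH[u,q]\md s-\int_t^Tq^k\md W^k_s\qquad\text{in }L^2(G).
\]
It is \emph{admissible} if $|Du|\le C$ in $G$ and $D^2u\le C(G')I$ in each $G'\Subset G$, with deterministic constants.
\end{definition}

An admissible $u$ is continuous on $[0,T]\times\bar G$ almost surely, and the bounds then hold for all $t$.

To describe the control problem, enlarge the probability space by an $n$-dimensional Wiener process $B$ and a sequence $W'$ of scalar Wiener processes, with $W,B,W'$ independent. The sequence $W'$ serves only as additional randomization. Let $(\cG_t)$ be the augmented filtration of $(W,B,W')$, and write $\E_t:=\E[\,\cdot\mid\cG_t]$. A control is a $(\cG_t)$-predictable $A$-valued process $\alpha_s$. Extend the coefficients to $\R^n$ with bounded $C^2$ norms, and let
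\begin{equation}\label{eq:state}
dX_s=b(s,X_s,\alpha_s)\md s+\sigma(s,X_s,\alpha_s)\md W_s+\theta(s,X_s,\alpha_s)\md B_s,\qquad X_t=x .
\end{equation}
With $\tau$ the exit time of $X$ from $G$, the value function is
\[
V(t,x):=\essinf_{\alpha}\E_t\Bigl[\int_t^{T\wedge\tau}f(s,X_s,\alpha_s)\md s+g(X_{T\wedge\tau})\Bigr].
\]

Our first result is the estimate up to the boundary.

\begin{theorem}[Global second-order estimate]\label{thm:estimate}
Under Assumptions~\ref{ass:coeff}--\ref{ass:data}, the value function has a continuous $(\cF_t)$-adapted version $u$ with
\begin{equation}\label{eq:decomp}
u(t)=g+\int_t^TF\md s-\int_t^Tq^k\md W^k_s
\end{equation}
for some predictable $F$ and $q$. Both $u$ and $q$ have zero trace on $\partial G$, and
\begin{gather}
|\xi\cdot Du|\le C|\xi|_x,\qquad D^2u(\xi,\xi)\le C\rho^{-1-\beta}|\xi|_x^2\qquad(\xi\in\R^n),\label{eq:pointwise}\\
\|D^2u\|_2+\|Dq\|_2+\|F\|_2\le C,\label{eq:H2}
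\end{gather}
where $C$ depends only on $n$, $\beta$, $\kappa$, $K$, $T$, and $G$.
\end{theorem}

The second result identifies the drift and characterizes the value function.

\begin{theorem}[Strong solvability]\label{thm:solvability}
Under Assumptions~\ref{ass:coeff}--\ref{ass:data}, problem \eqref{eq:main} has exactly one admissible strong solution. It is the pair $(u,q)$ of Theorem~\ref{thm:estimate}.
\end{theorem}

The third explains the role of the tangency condition
\begin{equation}\label{eq:tangent}
\sigma^{ik}D_i\rho=0\quad\text{on }\partial G,\qquad\text{for all }k,\ \omega,\ t,\ \alpha .
\end{equation}

\begin{theorem}[Semiconcavity up to the boundary]\label{thm:tangent}
\leavevmode
\begin{enumerate}
\item[(i)] If Assumptions~\ref{ass:coeff}--\ref{ass:data} and \eqref{eq:tangent} hold, then $D^2u\le CI$ in all of $G$, with $C$ as in Theorem~\ref{thm:estimate}.
\item[(ii)] Let $n=m=1$, $G=(0,\pi)$, $\sigma=\theta=1$, and $b=f=0$. There is a bounded $\cF_T$-measurable $\gamma$ such that, for $g=\gamma\sin x$, the field $D^2u$ is not essentially bounded above.
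\end{enumerate}
\end{theorem}

\begin{remark}
For a unit vector $\xi$ orthogonal to $D\rho$, estimate \eqref{eq:pointwise} gives $D^2u(\xi,\xi)\le C\rho^{\beta-1}$. The right side lies in $L^2(G)$ because $\beta>1/2$.
\end{remark}

\begin{remark}
Uniqueness is proved among admissible solutions only. We make no claim about classical regularity, or about degenerate $\theta$.
\end{remark}

\section{The model problem}\label{sec:model}

In this section the randomness enters through a diffusion on a flat torus $\TT$. Let $\widetilde W$ be a finite-dimensional Wiener process, let $\Sigma(t)$ be a smooth deterministic matrix with $\Sigma\Sigma^\top>0$, and let $Y_t=\int_0^t\Sigma\md\widetilde W$, regarded as a point of $\TT$. We are given smooth functions $\sigma_j,\theta_j,b_j,f_j$, $1\le j\le N$, on $[0,T]\times\bar G\times\TT$, and a smooth $g$ on $\bar G\times\TT$. The matrices $\sigma_j$ and $\Sigma$ have one column for each component of $\widetilde W$. We assume:
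\begin{enumerate}
\item[(M1)] the $C^2(\bar G)$ norms of these functions in $x$ are at most $K_1$, and $\theta_j=\theta_j^\top\ge\frac\kappa2I$;
\item[(M2)] $(\sigma_j,\theta_j,b_j,f_j)=(0,I,0,0)$ for $t$ near $T$, and $g=\Delta_xg=0$ on $\partial G\times\TT$.
\end{enumerate}
Constants in this section depend only on $n,\beta,\kappa,K_1,T,G$. They do not depend on $N$, $\TT$, $\Sigma$, or derivatives of the data in $(t,y)$.

Let $s_{jl}$ and $\Sigma_l$ be the columns of $(\sigma_j,\theta_j)$ and $(\Sigma,0)$, and put
\[
L_jU:=\partial_tU+b_j\cdot DU+\tfrac12\sum_l\nabla^2_{x,y}U\bigl((s_{jl},\Sigma_l),(s_{jl},\Sigma_l)\bigr).
\]
For $z\in\R^N$ define the smooth concave function
\[
\cH(z):=-\frac1N\log\Bigl(\frac1N\sum_je^{-Nz_j}\Bigr)=\min_\pi\Bigl(\pi\cdot z+\frac1N\sum_j\pi_j\log(N\pi_j)\Bigr),
\]
where $\pi$ ranges over probability vectors. The minimizer is $\pi=\nabla\cH(z)$, and
\begin{equation}\label{eq:softmin}
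\min_jz_j\le\pi\cdot z\le\cH(z)\le\min_jz_j+N^{-1}\log N .
\end{equation}
The model problem is
\begin{equation}\label{eq:model}
\cH(z)=0,\quad z_j:=L_jU+f_j;\qquad U=0\ \text{ for }x\in\partial G,\qquad U(T)=g .
\end{equation}

We use Krylov's solvability theorem~\cite[Chapter~6]{KrylovBook}; see also~\cite[Chapter~XIV]{Lieberman}. It says that a uniformly parabolic Bellman equation with smooth coefficients in a smooth bounded cylinder, whose smooth terminal and lateral data satisfy the equation at the corner, has a unique solution of class $C^{2+\delta,1+\delta/2}$ in the closed cylinder, for some $\delta>0$. The underlying estimates are local, so the periodic variable $y$ is allowed. Equation \eqref{eq:model} is uniformly parabolic in $(x,y)$, and (M2) gives the corner condition. It therefore has such a solution $U$. By the Schauder estimates, $U$ is smooth for $t<T$ and $x\in G$.

Set $u:=U(t,x,Y_t)$ and $q:=\Sigma^\top\nabla_yU(t,x,Y_t)$. Both vanish on $\partial G$. With $a_j=\frac12(\sigma_j\sigma_j^\top+\theta_j^2)$, It\^o's formula gives
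\begin{equation}\label{eq:modelito}
du=-F\md t+q\md\widetilde W,\qquad F=\cH(\ell_1,\dots,\ell_N),\qquad \ell_j:=a_j:D^2u+b_j\cdot Du+\sigma_j:Dq+f_j .
\end{equation}

\begin{proposition}\label{prop:model}
These fields $u$, $q$, $F$ satisfy \eqref{eq:pointwise} and \eqref{eq:H2}.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Differentiating the equation}

For a function $v$ of $x$ and $\xi,\eta\in\R^n$, write
\[
v_\xi:=\xi\cdot Dv,\qquad Jv:=D^2v(\xi,\xi)+\eta\cdot Dv .
\]
For a vector field $v$, put $v^\sharp:=(v,v_\xi,Jv)\in\R^{3n}$. Let $L_j^\sharp$ be the operator on functions of $(t,x,\xi,\eta,y)$ obtained from $L_j$ by replacing $b_j$ and $s_{jl}$ with $b_j^\sharp$ and $s_{jl}^\sharp$. The Leibniz rule gives
\[
L_j^\sharp U_\xi=(L_jU)_\xi,\qquad L_j^\sharp JU=J(L_jU).
\]
Let $\pi=\nabla\cH(z)$ be evaluated along the solution, and set $L:=\sum\pi_jL_j$ and $L^\sharp:=\sum\pi_jL_j^\sharp$. Differentiating \eqref{eq:model} gives $\pi\cdot z_\xi=0$. Differentiating again and using concavity gives $\pi\cdot Jz\ge0$. Together with \eqref{eq:softmin}, this yields
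\begin{equation}\label{eq:diff}
|LU|\le C,\qquad L^\sharp U_\xi\ge-C|\xi|,\qquad L^\sharp JU\ge-C(|\xi|^2+|\eta|).
\end{equation}

We shall use the following comparison principle, where $O$ is $G$ or a strip $\{0<\rho<\delta\}$. Let $w(t,x,\xi,y)$ be continuous and positively homogeneous of degree one in $\xi$. Suppose that it is smooth with $L^\sharp w>0$ for $t<T$, $x\in O$, $\xi\ne0$. Then
\begin{equation}\label{eq:comparison}
w\le0\ \text{ for }t=T\text{ and for }x\in\partial O\quad\Longrightarrow\quad w\le0 .
\end{equation}
Indeed, $L^\sharp(e^{C(T-t)}|\xi|)\le0$ for large $C$. At a positive maximum of $w/(e^{C(T-t)}|\xi|)$ we would therefore have $L^\sharp w\le0$.

\subsection{Estimate for first derivatives}

\begin{lemma}\label{lem:gradient}
We have $|U_\xi|\le C|\xi|_x$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, $|U|\le C$. Take $\lambda$ large and $\delta=1/(4\lambda)$. By (M1), the function $\psi:=\rho-\lambda\rho^2$ satisfies
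\begin{equation}\label{eq:barrier}
L_j\psi\le-1,\qquad \rho/2\le\psi\le\rho\qquad\text{in }\{0<\rho<\delta\}.
\end{equation}
Hence $|U|\le C\rho$, and so $|DU|\le C$ on $\partial G$. Applying \eqref{eq:comparison} to $U_\xi-Ce^{C(T-t)}|\xi|$ gives $|DU|\le C$ everywhere.

For a smooth vector-valued function $Z\ne0$ we have
\begin{equation}\label{eq:norm}
L_j^\sharp|Z|\le|L_j^\sharp Z|+\frac1{2|Z|}\sum_l|s^\sharp_{jl}\cdot\nabla Z|^2,
\end{equation}
provided $Z$ does not depend on $y$. Take $Z=(\xi\cdot D\rho,\rho|\xi|)$. Then $L_j^\sharp|Z|\le C|\xi|/\rho$. Near $\partial G$ we also have
\[
L_j^\sharp(\rho^\beta|\xi|)\le(-c\rho^{\beta-2}+C\rho^{\beta-1})|\xi|,\qquad c>0 .
\]
Since $\beta<1$, the function $\Psi:=|Z|+\rho^\beta|\xi|$ satisfies $L^\sharp\Psi\le-|\xi|$ in a sufficiently thin strip $O$.

On $\partial G$ the vector $DU$ is parallel to $D\rho$, and on the inner boundary of $O$ it is bounded. At $t=T$ we have $|g_\xi|\le C(|\xi\cdot D\rho|+\rho|\xi|)$. Thus \eqref{eq:comparison} applies to $U_\xi-C\Psi$ for large $C$. This proves the claim in $O$. Outside $O$ it follows from the gradient bound.
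\end{proof}

\subsection{An anisotropic upper bound for the Hessian}

The next estimate uses no quantitative information about $D^2U$ on the boundary.

\begin{lemma}\label{lem:hessian}
We have $D^2U(\xi,\xi)\le C\rho^{-1-\beta}|\xi|_x^2$.
\end{lemma}

\begin{proof}
For $\Lambda\ge1$ to be chosen, put
\[
\Psi_0:=\Lambda\rho^{-1-\beta}|\xi|_x^2,\qquad \Psi:=(\Psi_0^2+|\eta|_x^2)^{1/2}.
\]
Note that
\begin{equation}\label{eq:psi}
|\xi|\le\rho^{-\beta}|\xi|_x,\qquad |\xi|^2\le\rho^{1-\beta}\Psi,\qquad |\eta|\le\rho^{-\beta}\Psi .
\end{equation}
By Lemma~\ref{lem:gradient}, fix $M\ge1+2\sup|D^2g|$ with $|U_\eta|\le\frac M2|\eta|_x$. Let $M_*:=\sup JU/\Psi$. It suffices to show that $M_*\le M$, so suppose that $M_*>M$.

Since $D^2U$ is bounded, \eqref{eq:psi} shows that $JU/\Psi\le M$ in some neighborhood of $\partial G$. The same holds at $t=T$. By homogeneity, $M_*$ is attained at a point with $t<T$ and $x\in G$. At this point $M_*\Psi=JU\le M_*\Psi_0+\frac M2\Psi$, whence
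\begin{equation}\label{eq:touch}
\Psi_0\ge\Psi/2 .
\end{equation}

We now modify $L_j^\sharp$ without changing its action on $JU$. Add the vector $v:=-\Lambda\rho^{-2}\xi$ to the $\xi$-component of the drift. Add $c_l\xi$ to the $\eta$-component of the lift of the $l$-th column of $\theta_j$, where $c:=-2\theta_j^{-1}v$. Call the resulting operator $\widetilde L_j$. The first change adds $2D^2U(v,\xi)$ to $L_j^\sharp JU$. The second adds $D^2U(\theta_jc,\xi)=-2D^2U(v,\xi)$. By \eqref{eq:diff} and \eqref{eq:psi}, therefore,
\begin{equation}\label{eq:JU}
\sum_j\pi_j\widetilde L_jJU\ge-C\rho^{-2}\Psi .
\end{equation}

To estimate $\widetilde L_j\Psi$, assign to a vector $S=(s,s',s'')$ in the variables $(x,\xi,\eta)$ the size
\[
\langle S\rangle:=\frac{|s|}{\rho}+\Bigl(\frac{\Lambda\rho^{-1-\beta}}{\Psi}\Bigr)^{1/2}|s'|_x+\frac{|s''|_x}{\Psi}.
\]
The first and second $x$-derivatives of the quadratic form $|\xi|_x^2$ are bounded by $C\rho^{-1}|\xi|_x^2$ and $C\rho^{-2}|\xi|_x^2$. Consequently
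\[
|\nabla\Psi\cdot S|\le C\Psi\langle S\rangle,\qquad|\nabla^2\Psi(S,S)|\le C\Psi\langle S\rangle^2,
\]
with $C$ independent of $\Lambda$.

The vectors $b_j^\sharp$ and $s_{jl}^\sharp$ have $s=O(1)$, $s'=O(|\xi|)$, and $s''=O(|\xi|^2+|\eta|)$. By \eqref{eq:psi} their size is at most $C/\rho$. The same is true of the added noise, since
\[
|c|\,|\xi|_x\le C\Lambda\rho^{-2}|\xi|\,|\xi|_x\le C\Lambda\rho^{-2-\beta}|\xi|_x^2\le C\Psi/\rho .
\]
By \eqref{eq:touch}, the added drift contributes
\[
v\cdot\nabla_\xi\Psi=-2\Lambda\rho^{-2}\Psi_0^2/\Psi\le-\tfrac12\Lambda\rho^{-2}\Psi .
\]
Hence $\widetilde L_j\Psi\le(C-\Lambda/2)\rho^{-2}\Psi$ at the maximum point. There \eqref{eq:JU} gives
\[
0\ge\sum_j\pi_j\widetilde L_j(JU-M_*\Psi)\ge\bigl(M_*(\Lambda/2-C)-C\bigr)\rho^{-2}\Psi .
\]
Since $M_*\ge1$, this is impossible once $\Lambda$ is a sufficiently large structural constant.
\end{proof}

\subsection{Energy estimate for tangential derivatives}

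Let $\Pi:=I-D\rho\otimes D\rho$. Then $0\le\Pi\le I$, and near $\partial G$ the matrix $\Pi$ is the tangential projection. Put
\[
R:=1+|D^2u|+|Dq|,\qquad S:=|D^2u\,\Pi|+|\Pi Dq| .
\]
Thus $|F|+|\ell_j|\le CR$, and $\|R\|_2$ is finite.

For $P=I$ and $P=I+\Pi$, apply It\^o's formula for the square of the norm~\cite{KR} in the triple $H^2\cap H^1_0\subset H_0^1\subset L^2$, giving $H^1_0$ the inner product $\int_GPDu\cdot Dv$. Subtracting the two identities and using the gradient bound, we get
\begin{equation}\label{eq:energy}
\E\int_0^T\!\!\int_G\bigl(PDq^k\cdot Dq^k+2\dv(PDu)\,F\bigr)\md x\md t\le C\qquad\text{for }P=I\text{ and }P=\Pi .
\end{equation}
Super-parabolicity enters through the following inequality, valid for each $j$ and each vector $e$:
\begin{equation}\label{eq:coercive}
|q_e|^2+2(\sigma_j^\top Du_e)\cdot q_e+2a_jDu_e\cdot Du_e=|q_e+\sigma_j^\top Du_e|^2+|\theta_jDu_e|^2\ge c\bigl(|q_e|^2+|Du_e|^2\bigr).
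\end{equation}

\begin{lemma}\label{lem:tangential}
We have $\|S\|_2^2\le C\|R\|_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:softmin}, the field $\mu:=\ell_1+1-F$ satisfies $0\le\mu\le CR$. Lemma~\ref{lem:hessian} gives $\Pi:D^2u\le C\rho^{\beta-1}$. Writing $F=\ell_1+1-\mu$, we obtain
\begin{equation}\label{eq:freeze}
\dv(\Pi Du)\,F\ge(\Pi:D^2u)(a_1:D^2u+\sigma_1:Dq)-C\rho^{\beta-1}R .
\end{equation}
The coefficients on the right are those of a single control, so we may integrate by parts. With subscripts denoting derivatives,
\[
u_{kl}u_{ij}-u_{il}u_{jk}=D_k(u_lu_{ij})-D_i(u_lu_{jk}),\qquad
u_{kl}q_i-u_{il}q_k=D_k(u_lq_i)-D_i(u_lq_k).
\]
Contract the first identity with $\Pi^{kl}a_1^{ij}$ and the second with $\Pi^{kl}\sigma_1^{i\cdot}$. Integrate over $\{\rho>r\}$ and let $r\to0$. The boundary terms disappear, because $u\in C^2(\bar G)$, $q\in C^1(\bar G)$, and $\Pi Du=0$ on $\partial G$. The terms with a derivative on the coefficients are $O(R)$. Now \eqref{eq:energy} and \eqref{eq:freeze} give
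\[
\E\int_0^T\!\!\int_G\Pi^{kl}\bigl(q_k\cdot q_l+2u_{il}\,\sigma_1^{i\cdot}\cdot q_k+2a_1^{ij}u_{il}u_{jk}\bigr)\md x\md t\le C\,\E\int_0^T\!\!\int_G\rho^{\beta-1}R\md x\md t .
\]
Sum \eqref{eq:coercive} over the columns $e$ of $\Pi^{1/2}$. Since $\Pi^2\le\Pi$, the integrand on the left is at least $cS^2$. The right side is at most $C\|R\|_2$, because $\rho^{\beta-1}\in L^2(G)$.
\end{proof}

\subsection{The second normal derivative}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Lemmas~\ref{lem:gradient} and~\ref{lem:hessian} give \eqref{eq:pointwise}. For \eqref{eq:H2}, choose at each $(\omega,t,x)$ an index minimizing $\ell_j$, and let $a,\sigma$ be the corresponding coefficients. They are only measurable, and $F=a:D^2u+\sigma:Dq+O(1)$.

Write $\nu:=D\rho$. Since $I=\Pi+\nu\otimes\nu$,
\[
D^2u=D^2u(\nu,\nu)\,\nu\otimes\nu+O(S),\qquad Dq^k=(\nu\cdot Dq^k)\,\nu+O(S).
\]
The quadratic expressions
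\[
\Delta u\,a^{ij}u_{ij}-a^{ij}u_{ik}u_{jk}\qquad\text{and}\qquad\Delta u\,\sigma^{ir}q^r_i-\sigma^{ir}u_{ik}q_k^r
\]
vanish identically when $D^2u$ is a multiple of $\nu\otimes\nu$ and each $Dq^r$ is a multiple of $\nu$. Hence both are $O(RS)$. Summing \eqref{eq:coercive} over an orthonormal basis, we find the pointwise inequality
\[
|Dq|^2+2\Delta u\,F\ge cR^2-CRS-CR .
\]
By \eqref{eq:energy} with $P=I$, Young's inequality, and Lemma~\ref{lem:tangential},
\[
\|R\|_2^2\le C\bigl(\|S\|_2^2+\|R\|_2\bigr)\le C\|R\|_2 .
\]
Thus $\|R\|_2\le C$, which gives \eqref{eq:H2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:estimate}}\label{sec:estimate}

We approximate the control problem by model problems. Let $\alpha_1,\alpha_2,\dots$ be dense in $A$, and abbreviate $\mathbf c=(\sigma,\theta,b,f)$.

\begin{lemma}\label{lem:approx}
For each $N$ there is a model problem with data $\mathbf c_1,\dots,\mathbf c_N,g^N$ and with $K_1=K_1(n,K,G)$ such that
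\begin{equation}\label{eq:approx}
\E\int_0^T\max_{j\le N}\|\mathbf c_j(t,\cdot,Y_t)-\mathbf c(t,\cdot,\alpha_j)\|_\infty^2\md t+\E\|g^N(\cdot,Y_T)-g\|^2_\infty\le\frac1N .
\end{equation}
Here $\widetilde W$ consists of $W$ and a finite block of components of $W'$, and the columns of $\sigma_j$ belonging to the block are zero. The blocks for different $N$ are disjoint. If \eqref{eq:tangent} holds, each $\sigma_j$ is tangent to $\partial G$.
\end{lemma}

\begin{proof}
The values of $(\mathbf c(t,\cdot,\alpha_j))_{j\le N}$ and of $g$ form totally bounded sets in $C(\bar G)$. Choose fine finite nets in these sets. Replace their elements by smooth ones that are close in $C^2(\bar G)$. This can be done keeping $\theta$ symmetric with $\theta\ge\frac\kappa2I$, keeping the zero trace of $g$, and keeping tangency when it holds.

From each smooth terminal element $\bar g$ subtract $\frac12\rho^2\chi(\rho/\eps)(\Delta\bar g)\circ p$. Here $p$ is the nearest-point projection onto $\partial G$, and $\chi$ is a cut-off equal to one near zero. For small $\eps$ this changes $\bar g$ little in $C(\bar G)$ and by a structural constant in $C^2(\bar G)$. It also makes $\Delta\bar g$ vanish on $\partial G$.

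The indicators of the sets on which a given net element is selected form a predictable probability vector. Since $(\cF_t)$ is generated by $W$, this vector is a limit in measure of processes $\varpi(t,W_{t\wedge t_1},\dots,W_{t\wedge t_r})$. We may take $\varpi$ smooth, valued in the simplex, and periodic in its spatial arguments with a large period. The same applies to $g$ at time $T$.

Use these weights to form convex combinations of the net elements. Then replace $W_{t\wedge t_l}$ by
\[
Y^l_t:=\int_0^t\chi_l(s)\md W_s+\delta W'^{(l)}_t .
\]
Here $\chi_l$ is smooth and close to $\mathbf1_{[0,t_l]}$ in $L^2$, $\delta>0$ is small, and $W'^{(l)}$ consists of $m$ unused components of $W'$. Then $\Sigma\Sigma^\top\ge\delta^2I$. Finally, on a short interval before $T$, interpolate the coefficients convexly to $(0,I,0,0)$. Convex combinations preserve (M1) and tangency, and all errors can be made as small as we wish.
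\end{proof}

For $t\le s\le T$ and a $\cG_s$-measurable payoff $\gamma$, consider the cost
\begin{equation}\label{eq:cost}
\mathcal J:=\E_t\Bigl[\int_t^{s\wedge\tau}f(r,X_r)\md r+\gamma(X_{s\wedge\tau})\Bigr],
\end{equation}
where a control has already been inserted into the coefficients.

\begin{lemma}\label{lem:stability}
Let $\mathbf c,\mathbf c'$ be $(\cG_t)$-predictable coefficients with the bounds in \textup{(M1)}. Let $\gamma,\gamma'$ vanish on $\partial G$ and be Lipschitz with a common deterministic constant. For the same starting point, the costs satisfy
\[
\E|\mathcal J-\mathcal J'|\le C\Bigl(\E\int_t^s\|\mathbf c-\mathbf c'\|_\infty^2\md r\Bigr)^{1/2}+\E\|\gamma-\gamma'\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\varsigma:=s\wedge\tau\wedge\tau'$. Gronwall's inequality bounds $\E\sup_{r\le\varsigma}|X_r-X'_r|^2$ by $C\E\int\|\mathbf c-\mathbf c'\|_\infty^2\md r$. This controls the running costs up to $\varsigma$ and the payoffs on $\{\varsigma=s\}$.

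On $\{\varsigma<s\}$ one process, say $X'$, is on $\partial G$ at time $\varsigma$. We claim that the conditional expectation of the remaining absolute cost of $X$ is at most $C\rho(X_\varsigma)\le C|X_\varsigma-X_\varsigma'|$. This is clear if $\rho(X_\varsigma)\ge\delta$, with $\delta$ from \eqref{eq:barrier}. Otherwise let $\varsigma_1$ be the minimum of $s$ and the next exit time from that strip. The remaining absolute cost is at most $C(\varsigma_1-\varsigma+\psi(X_{\varsigma_1}))$. By It\^o's formula and \eqref{eq:barrier}, its conditional expectation is at most $C\psi(X_\varsigma)$.
\end{proof}

Let $\cV_{t,s}\gamma(x)$ be the essential infimum of \eqref{eq:cost} over all controls. Let $\cV^N_{t,s}$ be the analogue for the $N$-th model, with controls valued in $\{1,\dots,N\}$. For payoffs as in Lemma~\ref{lem:stability}, we claim that
\begin{equation}\label{eq:valueconv}
\E\|\gamma^N-\gamma\|_\infty\to0\quad\Longrightarrow\quad\E|\cV^N_{t,s}\gamma^N(x)-\cV_{t,s}\gamma(x)|\to0 .
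\end{equation}
The families of costs are directed downwards, so each essential infimum is a decreasing limit of costs. Lemma~\ref{lem:stability} and \eqref{eq:approx} are uniform in the control. We may therefore replace the model data by the true data, with controls restricted to $\{\alpha_1,\dots,\alpha_N\}$. Any control is the pointwise limit of its nearest-point approximations in these sets. Continuity in $\alpha$ and Lemma~\ref{lem:stability} now give \eqref{eq:valueconv}.

Let $(u^N,q^N,F^N)$ be the fields \eqref{eq:modelito} for the $N$-th model. Along a process with control $j(r)$, the drift of $U(r,X_r,Y_r)+\int f$ equals $z_{j(r)}$. By \eqref{eq:softmin}, $-N^{-1}\log N\le\min_jz_j\le0$. The $z_j$ are uniformly continuous. Choosing a minimizing index at the points of a fine time grid therefore makes $\E_t\int z_{j(r)}^+\md r$ arbitrarily small. It follows that
\begin{equation}\label{eq:verification}
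|u^N(t,x)-\cV^N_{t,s}u^N(s)(x)|\le TN^{-1}\log N .
\end{equation}
Taking $s=T$ gives $u^N(t,x)\to V(t,x)$ in $L^1(\Omega)$. The $u^N$ are uniformly bounded and uniformly Lipschitz in $x$. Hence $u^N(t)\to V(t)$ in $L^2(\Omega;C(\bar G))$, for a Lipschitz version of $V(t)$. Passing to the limit in \eqref{eq:verification} for general $s$, we obtain the dynamic programming principle
\begin{equation}\label{eq:dpp}
V(t,x)=\cV_{t,s}V(s)(x).
\end{equation}

It remains to remove $W'$. Denote conditional expectation given $\cF_T$ by a bar. Since the blocks are disjoint, $u^N$ and $u^{N+1}$ are conditionally independent given $\cF_T$. At each $(t,x)$, therefore,
\[
\E|V-\bar V|^2=\lim_N\E\bigl[(u^N-\bar u^N)(u^{N+1}-\bar u^{N+1})\bigr]=0,
\]
so $\bar u^N(t)\to V(t)$. Conditioning on $\cF_T$ amounts to integrating out the block. It gives $(\cF_t)$-predictable fields with
\[
\bar u^N(t)=\bar g^N+\int_t^T\bar F^N\md s-\int_t^T\bar q^N\md W_s,
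\]
where only the first $m$ components of $\bar q^N$ are kept. It also preserves the bounds of Proposition~\ref{prop:model}.

Along a subsequence, $\bar u^N$, $\bar q^N$, and $\bar F^N$ converge weakly in $L^2(\Omega\times(0,T))$, with values in $H^2\cap H^1_0$, $H^1_0$, and $L^2$, respectively. Call the last two limits $q$ and $F$. For each $t$ the right side of \eqref{eq:decomp} equals $V(t)$ almost surely, and we take it as the definition of $u$. Estimates \eqref{eq:pointwise} and \eqref{eq:H2} pass to the limit. Continuity in $L^2(G)$ and the Lipschitz bound give joint continuity of $u$. This proves Theorem~\ref{thm:estimate}. \qed

\medskip
We record one more consequence. By \eqref{eq:softmin}, \eqref{eq:approx}, and \eqref{eq:H2}, for each fixed $j$ we have $F^N\le\ell^{\alpha_j}[u^N,q^N]+o(1)$, with an error tending to zero in $L^1$. Conditioning and taking weak limits gives $F\le\ell^{\alpha_j}[u,q]$. Hence
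\begin{equation}\label{eq:sub}
F\le H[u,q]\qquad\text{almost everywhere.}
\end{equation}

\section{Proof of Theorem~\ref{thm:solvability}}\label{sec:solvability}

Extend all solutions by zero outside $G$. A superscript $\eps$ denotes convolution in $x$ with a smooth, nonnegative, even kernel of mass one, supported in $B_\eps$. Call a random field \emph{regular} if it is $(\cF_t)$-adapted, bounded, and Lipschitz in $(t,x)$, with deterministic constants. Regular fields are dense in the predictable fields of finite norm $\|\cdot\|_2$.

Given $G'\Subset G$, fix $r$ with $0<3r<\dist(G',\partial G)$. For $x\in G'$, let $\tau_h$ be the minimum of $t+h$ and the exit time of \eqref{eq:state} from $B_r(x)$. Uniformly in the control,
\begin{equation}\label{eq:exit}
\PP(\tau_h<t+h\mid\cG_t)\le Ch^2 .
\end{equation}
If $u$ has the form \eqref{eq:decomp} and $\eps<r$, the It\^o--Wentzell formula~\cite[Section~3.3]{Kunita} gives
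\begin{equation}\label{eq:IW}
\E_t\Bigl[u^\eps(\tau_h,X_{\tau_h})+\int_t^{\tau_h}f\md s\Bigr]-u^\eps(t,x)=\E_t\int_t^{\tau_h}\bigl(\ell^{\alpha_s}[u^\eps,q^\eps]-F^\eps\bigr)(s,X_s)\md s .
\end{equation}

\subsection{Existence}

Let $u,q,F$ be as in Theorem~\ref{thm:estimate}. By \eqref{eq:pointwise}, $u$ has the bounds required for admissibility. By \eqref{eq:sub}, $\mu:=H[u,q]-F\ge0$. We must show that $\mu=0$.

Take $0\le\chi\in C_c^\infty(G')$, a regular field $\varphi$, and $\delta\in(0,1)$. Put $\eps:=\delta\sqrt h$, with $h$ small. Local semiconcavity gives $u\ge u^\eps-C\eps^2$ on $\bar B_r(x)$. Combining this with \eqref{eq:dpp}, \eqref{eq:exit}, and \eqref{eq:IW}, we get
\begin{equation}\label{eq:lower}
u(t,x)-u^\eps(t,x)+C\eps^2+Ch^2\ge\essinf_\alpha\E_t\int_t^{\tau_h}\bigl(\ell^{\alpha_s}[u^\eps,q^\eps]-F^\eps\bigr)(s,X_s)\md s .
\end{equation}

Let $R=1+|D^2u|+|Dq|$. The coefficients are Lipschitz in $x$, so for every $\alpha$,
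\[
\ell^\alpha[u^\eps,q^\eps]\ge(\ell^\alpha[u,q])^\eps-C\eps R^\eps\ge(H[u,q])^\eps-C\eps R^\eps .
\]
Put $e:=(|\mu-\varphi|+C\eps R)\mathbf1_G$. The integrand in \eqref{eq:lower} is then at least
\[
\varphi(t,x)-C_\varphi\bigl(h+\eps+|X_s-x|\bigr)-e^\eps(s,X_s).
\]
With $k_\eps(z):=\eps^{-n}(1+|z|/\eps)^{-n-1}$, we have
\[
e^\eps(s,X_s)\le C\bigl(1+|X_s-x|/\eps\bigr)^{n+1}(e*k_\eps)(s,x).
\]
The conditional second moment of the first factor is at most $C_\delta$, uniformly in the control. So the right side of \eqref{eq:lower} is at least
\[
h\varphi(t,x)-C_\varphi h^{3/2}-C_\delta\Bigl(h\,\E_t\int_t^{t+h}(e*k_\eps)^2(s,x)\md s\Bigr)^{1/2}.
\]

Multiply by $\chi(x)/h$ and integrate over $\Omega\times(0,T-h)\times G$. The last term contributes at most $C_\delta\|e\|_2$. On the left we use
\[
\Bigl|\int\chi(u-u^\eps)\md x\Bigr|=\Bigl|\int u(\chi-\chi^\eps)\md x\Bigr|\le C\eps^2 .
\]
Letting $h\to0$ yields
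\[
\E\int_0^T\!\!\int_G\chi\varphi\md x\md t\le C\delta^2+C_\delta\|\mu-\varphi\|_2,
\]
where $C$ does not depend on $\delta$ or $\varphi$. Let $\varphi\to\mu$ and then $\delta\to0$. We conclude that $\mu=0$, so $(u,q)$ is an admissible strong solution.

\subsection{Uniqueness}

Let $(u,q)$ be any admissible strong solution. Let $X^j$ solve \eqref{eq:state} in $\R^n$, without stopping, for the constant control $\alpha_j$. Define
\[
d_j(t,x):=\E_t\Bigl[u(t+h,X^j_{t+h})+\int_t^{t+h}f(s,X^j_s,\alpha_j)\md s\Bigr]-u(t,x),
\]
choosing a version that is Lipschitz in $x$. Let $t_k=t_0+kh$ be a uniform partition of $[t_0,T]$.

\begin{lemma}\label{lem:constant}
For $G'\Subset G$, we have $d_j\ge-C(G')h^2$ on $G'$, and
\[
\lim_{N\to\infty}\limsup_{h\to0}\sum_k\E\int_{G'}\Bigl(\min_{j\le N}d_j(t_k,x)\Bigr)^+\md x=0 .
\]
\end{lemma}

\begin{proof}
The coefficients are bounded in $C^2$, so $x\mapsto X^j_s$ is a flow of $C^1$-diffeomorphisms~\cite[Chapter~4]{Kunita}. Liouville's formula gives $\E|\det DX^j_s|^{-1}\le C$. By the Cauchy--Schwarz inequality and a change of variables, every random field $e$ satisfies
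\begin{equation}\label{eq:flow}
\E\int_t^{t+h}\!\!\int_{G'}|e(s,X^j_s)|\md x\md s\le C\sqrt h\,\|e\|_{L^2(\Omega\times(t,t+h)\times\R^n)} .
\end{equation}
Put $e_j:=(\ell^{\alpha_j}[u,q]-H[u,q])\mathbf1_G\ge0$. Estimate \eqref{eq:flow} lets us send $\eps\to0$ in \eqref{eq:IW}. With \eqref{eq:exit}, this gives
\[
\Bigl|d_j(t,x)-\E_t\int_t^{\tau_h}e_j(s,X^j_s)\md s\Bigr|\le Ch^2\qquad\text{for almost every }x\in G'.
\]
The first assertion follows by continuity in $x$.

For regular fields $\varphi_j$ we deduce
\[
d_j(t,x)\le h\varphi_j(t,x)+C_\varphi h^{3/2}+\E_t\int_t^{t+h}\bigl(|e_j-\varphi_j|\mathbf1_G\bigr)(s,X^j_s)\md s .
\]
By \eqref{eq:flow}, the upper limit in the lemma is at most
\[
\E\int_0^T\!\!\int_G\Bigl(\min_{j\le N}\varphi_j\Bigr)^+\md x\md t+C\sum_{j\le N}\|e_j-\varphi_j\|_2 .
\]
Let $\varphi_j\to e_j$ and then $N\to\infty$. Since $\inf_je_j=0$, dominated convergence finishes the proof.
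\end{proof}

Let $(u',q')$ be a second admissible strong solution, and let $M$ be a common Lipschitz constant of $u$ and $u'$ in $x$. For $\delta\in(0,1)$, put $\lambda(t):=\delta^{-1}e^{C_0(T-t)}$, with $C_0$ chosen below. For $p\in B_1$, define
\[
\Phi(t,p):=\min_{x,y\in\R^n}\bigl\{u(t,x)-u'(t,y)+\lambda(t)|x-y|^2+\delta|x-p|^2\bigr\},
\]
and select a measurable minimizer $(x(p),y(p))$.

Set $\gamma:=(2M+M^2/4)\delta$ and $G_\delta:=\{x\in G:\dist(x,\partial G)>\delta\}$. The expression in braces is at least $-\gamma$ if $t=T$, or if $x$ or $y$ lies outside $G_\delta$. Thus $\Phi(T,p)\ge-\gamma$, and both minimizers lie in $G_\delta$ on the set $\{\Phi<-\gamma\}$.

\medskip
\textit{Step 1. The minimizers have a bounded density.}
Fix $(\omega,t)$. The point $x(p)$ minimizes $w(x)-2\delta p\cdot x$, where
\[
w(x):=u(t,x)+\min_y\{\lambda(t)|x-y|^2-u'(t,y)\}+\delta|x|^2 .
\]
This function is semiconcave on $G_{\delta/2}$, with a deterministic constant $C_\delta$. Suppose that $x_i=x(p_i)\in G_\delta$ for $i=1,2$, and $|x_1-x_2|<\delta/4$. For $|z|<\delta/2$, minimality and semiconcavity give
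\begin{align*}
w(x_1+z)&\le w(x_1)+2\delta p_1\cdot z+C_\delta|z|^2,\\
w(x_1+z)&\ge w(x_1)+2\delta p_1\cdot(x_2-x_1)+2\delta p_2\cdot(x_1+z-x_2).
\end{align*}
If $x_1=x_2$, these force $p_1=p_2$. Otherwise take $z=x_2-x_1+|x_2-x_1|e$, with $e$ a unit vector in the direction of $p_2-p_1$. This gives $|p_1-p_2|\le C_\delta|x_1-x_2|$. So $p$ is a locally Lipschitz function of $x(p)$, and for all measurable $\phi\ge0$,
\begin{equation}\label{eq:density}
\int_{B_1}\mathbf1_{\{\Phi(t,p)<-\gamma\}}\,\phi(x(p))\md p\le C_\delta\int_{G_\delta}\phi\md x .
\end{equation}

\medskip
\textit{Step 2. One time step.}
On $\{\Phi(t,p)<-\gamma\}$, choose $j\le N$ minimizing $d_j(t,x(p))$. Start $X$ and $X'$ from $x=x(p)$ and $y=y(p)$, with the same control $\alpha_j$ and the same noise. For $t\le s\le t+h$ and $h\le1$,
\[
\E_t|X_s-X_s'|^2\le(1+Ch)|x-y|^2,\qquad\E_t|X_s-p|^2\le|x-p|^2+Ch .
\]
The two running costs differ in conditional mean by at most
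\[
Ch|x-y|\le h\delta^{-1}|x-y|^2+C\delta h .
\]
Choose $C_0$, independently of $\delta$, so that $\lambda(t+h)(1+Ch)+h/\delta\le\lambda(t)$. Use $(X_{t+h},X'_{t+h})$ as a competitor in $\Phi(t+h,p)$, and apply the first assertion of Lemma~\ref{lem:constant} to $u'$ at $y$. We obtain
\[
\E_t\Phi(t+h,p)\le\Phi(t,p)+\Bigl(\min_{j\le N}d_j(t,x(p))\Bigr)^++C\delta h+C_\delta h^2 .
\]

\medskip
\textit{Step 3. Summation.}
Let $I(t):=\E\int_{B_1}(\Phi(t,p)+\gamma)^-\md p$, so that $I(T)=0$. Step~2, Jensen's inequality, and \eqref{eq:density} give
\[
I(t_k)\le I(t_{k+1})+C_\delta\,\E\int_{G_\delta}\Bigl(\min_{j\le N}d_j(t_k,x)\Bigr)^+\md x+C\delta h+C_\delta h^2 .
\]
Sum over $k$, let $h\to0$, and then let $N\to\infty$. Lemma~\ref{lem:constant} yields $I(t_0)\le C\delta$, with $C$ independent of $\delta$. For $x_0\in G$ we have $\Phi(t_0,p)\le(u-u')(t_0,x_0)+C\delta$. Letting $\delta\to0$ shows that $u(t_0,x_0)\ge u'(t_0,x_0)$ almost surely.

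By symmetry $u=u'$. Uniqueness of the semimartingale decomposition then gives $q=q'$. \qed

\section{Proof of Theorem~\ref{thm:tangent}}\label{sec:tangent}

\subsection{Tangent noise}

By Lemma~\ref{lem:approx} and the convergence in Section~\ref{sec:estimate}, it suffices to prove $D^2U\le CI$ for a model problem with tangent $\sigma_j$. Let $K_*\ge1$ be the least constant with $D^2U\le K_*I$, and let $M$ be the bound for $|DU|$.

\medskip
\textit{Step 1. Reduction to the boundary.}
The function $\Psi_2:=(|\xi|^4+|\eta|^2)^{1/2}$ satisfies $L^\sharp(e^{C(T-t)}\Psi_2)\le-\Psi_2$ for large $C$. By \eqref{eq:diff}, the value of $JU/(e^{C(T-t)}\Psi_2)$ at an interior maximum is at most $C$. Hence
\begin{equation}\label{eq:toboundary}
K_*\le C\Bigl(1+\sup_{x\in\partial G}|D^2U|\Bigr).
\end{equation}

\medskip
\textit{Step 2. Mixed derivatives.}
We work in $O=\{0<\rho<1/\lambda\}$, with $\lambda$ large. Constants below do not depend on $\lambda$ or $K_*$. Put
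\[
\Gamma v:=-\Lambda_0|\xi|\,v-D^2\rho(\xi,v)\,D\rho,\qquad\zeta:=\xi\cdot D\rho+\Lambda_0\rho|\xi| .
\]
On functions independent of $\eta$, define $\cM_j$ as $L_j^\sharp$ with one change: for each column $v$ of $\theta_j$, the $\xi$-component $v_\xi$ of its lift is replaced by $\Gamma v$. Let $\cM:=\sum\pi_j\cM_j$. Both \eqref{eq:comparison} and \eqref{eq:norm} hold for these operators, with the modified lifts.

We have $\cM_jU_\xi=L_j^\sharp U_\xi-E_j:D^2U$, where $E_j$ is the symmetric part of $\sum_vv\otimes(v_\xi-\Gamma v)$. Thus $E_j=\Lambda_0|\xi|\theta_j^2+O(|\xi|)$. Fix $\Lambda_0$ so that $E_j\ge0$. The upper bound on the Hessian then suffices to give
\begin{equation}\label{eq:MU}
\cM U_\xi\ge-CK_*|\xi| .
\end{equation}

Next we differentiate $\zeta$ along the noise directions. For a column $v$ of $\theta_j$, the derivative along $(v,\Gamma v)$ is
\[
D^2\rho(\xi,v)+\Lambda_0|\xi|\,v\cdot D\rho+\Gamma v\cdot D\rho+O(\rho|\xi|)=O(\rho|\xi|).
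\]
For a column $s$ of $\sigma_j$, the $C^2$ function $s\cdot D\rho$ vanishes on $\partial G$. The derivative along $(s,s_\xi)$ is therefore
\[
(s\cdot D\rho)_\xi+O(\rho|\xi|)=O(|\zeta|+\rho|\xi|).
\]
With $Z:=(\zeta,\rho^2|\xi|)$, inequality \eqref{eq:norm} now gives
\[
\cM|Z|\le C|\xi|+C\,\frac{\zeta^2+\rho^2|\xi|^2}{|Z|}\le C|\xi| .
\]
The function $\psi_\lambda:=(1-e^{-\lambda\rho})/\lambda$ satisfies $\rho/e\le\psi_\lambda\le\rho$ and $\cM(\psi_\lambda|\xi|)\le-c\lambda|\xi|$ in $O$. Set
\[
w:=U_\xi-M|Z|-\Lambda\psi_\lambda|\xi|,\qquad\Lambda:=C_1(\lambda+K_*/\lambda).
\]
For large $C_1$ we have $\cM w>0$ by \eqref{eq:MU}. We also have $w\le0$ on the parabolic boundary. On $\partial G$ this holds because $U_\xi\le M|\zeta|$. On $\{\rho=1/\lambda\}$ it holds because $\Lambda\psi_\lambda\ge M$. At $t=T$ it holds because $g_\xi\le M|\zeta|+C\rho|\xi|$. Hence $w\le0$ in $O$.

Let $x_0\in\partial G$, let $\nu=D\rho(x_0)$, and let $\xi\perp\nu$ be a unit vector. Evaluate $w\le0$ at $x_0+r\nu$ for $\pm\xi$, divide by $r$, and let $r\to0$. This gives
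\[
|D^2U(\xi,\nu)|\le M\Lambda_0+\Lambda\qquad\text{at }x_0 .
\]

\medskip
\textit{Step 3. The second normal derivative.}
On $\partial G$ the purely tangential second derivatives of $U$ are bounded by $CM$. The functions $\partial_tU$, $\nabla_yU$, and $\nabla_y^2U$ vanish there. Since $\sigma_j$ is tangent, so does the mixed $x$--$y$ term in $L_jU$. Thus
\[
z_j=a_j:D^2U+b_j\cdot DU+f_j\qquad\text{on }\partial G .
\]
By \eqref{eq:softmin}, $|z_j|\le1$ for a minimizing index $j$. Solving for $D^2U(\nu,\nu)$ gives $|D^2U|\le C(1+\Lambda)$ on $\partial G$. By \eqref{eq:toboundary},
\[
K_*\le C(\lambda+K_*/\lambda).
\]
Taking $\lambda\ge2C$ proves part (i).

\subsection{Transversal noise}

In the setting of part (ii), first take $\gamma=\cos(\lambda W_T)$ with $\lambda\ge1$. The solution is $u=\operatorname{Re}(e^{i\lambda W_t}v(t,x))$, where
\[
v_t+v_{xx}+i\lambda v_x-\tfrac12\lambda^2v=0,\qquad v(t,0)=v(t,\pi)=0,\qquad v(T,x)=\sin x .
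\]
With $s=T-t$, we have $v=e^{-i\lambda x/2-\lambda^2s/4}Z(s,x)$. Here $Z$ solves the heat equation $Z_s=Z_{xx}$ with zero boundary values and $Z(0,x)=e^{i\lambda x/2}\sin x$.

The derivative $Z_x$ solves the Neumann problem, and $|Z_x(0,x)-1|\le C\lambda x$. Hence $|Z_x(s,0)-1|\le C\lambda\sqrt s$. It follows that $|v_x(t,0)|\ge1/2$ for $0<s<c/\lambda^2$. At $x=0$ the equation reads $v_{xx}=-i\lambda v_x$. Since $W_t$ has full support, the essential supremum of $|D^2u|$ is at least $\lambda/2$, although $|\gamma|\le1$.

The map $\gamma\mapsto u$ is linear and bounded from $L^\infty(\cF_T)$ to $L^\infty(\Omega\times(0,T)\times G)$. Suppose that $D^2u$ were essentially bounded above for every $\gamma$. Applying this to $\pm\gamma$ shows that $D^2u$ is bounded. The closed graph theorem would then give $|D^2u|\le C\|\gamma\|_{L^\infty}$, which the preceding example contradicts. This proves part (ii). \qed

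\end{document}
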